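# Marginal likelihoods and the emptying threshold for overfitted multivariate Gaussian mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** This work studies Bayesian Gaussian mixtures in $\mathbb R^p$, $p\ge2$, with unknown means and covariance matrices, when the fitted model has $q$ more components than the truth. The large sample behaviour of the marginal likelihood is governed by a learning coefficient, for which only upper bounds have been available. We make three contributions. First, we find this coefficient exactly, for every symmetric Dirichlet prior on the weights and for all but finitely many $q$ in each dimension. At a fixed Dirichlet parameter it grows like $q^{p/(p+1)}$, whereas the known bounds are linear in $q$. Second, we find the exact Dirichlet parameter at which the posterior switches from emptying the surplus components to merging them. This threshold tends to zero as $q$ grows, so the usual rule of half the component dimension is not valid for this model. Third, we prove the determinant inequality on which both results rest. The approach is to integrate out the weights conditionally on the component parameters, and to track how the conditional information depends on the conditioning values.

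## 1 Introduction

Finite mixtures are often fitted with more components than the data require. The posterior can dispose of a surplus component by giving it a small weight (emptying) or by placing it close to other components (merging). Which of these happens determines whether the weights can be used to count clusters. It also determines the learning coefficient $\lambda$, the multiple of $\log n$ that the marginal likelihood charges for the model (Watanabe, 2009).

Rousseau and Mengersen (2011) show, under a second order identifiability condition, that a Dirichlet parameter below $d/2$ empties the surplus components. Here $d$ is the dimension of one component's parameter. This rule is used to motivate sparse priors for multivariate Gaussian mixtures (Malsiner-Walli et al., 2016). However, Gaussian densities with free means and covariances are not second order identifiable, because they solve the heat equation (Ho and Nguyen, 2016). We know of no published determination of either the threshold or the learning coefficient for this model.

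Our approach has a parallel in modular inference. Frazier and Nott (2022) apply a Laplace approximation to one block of parameters conditionally on another. They stress that the conditional covariance should vary with the conditioning value, and they use the approximation to evaluate the feedback between the blocks. We take the weights and the component parameters as the two blocks. In an overfitted mixture the conditional information degenerates, and the way it degenerates determines $\lambda$.

We make three contributions. Firstly, Theorem 1 gives a closed formula for $\lambda$ whenever the number $q$ of surplus components exceeds a constant $q_0(p)$. Secondly, Theorem 2 gives the exact threshold between emptying and merging, and describes the posterior on each side of it. Finally, Theorem 3 bounds the conditional information from below when the components lie in a general semialgebraic set. We have not computed $q_0(p)$, and the value implied by our proof is large. For smaller $q$ we obtain partial results, including the failure of the $d/2$ rule for every $q\ge2^p-1$.

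**Notation.** For $a\in\mathbb N^p$ write $|a|=\sum_i a_i$ and $t^a=\prod_i t_i^{a_i}$. Let
$$M_j=\binom{j+p-1}{p-1},\qquad K_j=\binom{j+p}{p},\qquad S_j=\binom{j+p}{p+1}=\sum_{|a|\le j}a_1 .$$
Thus $M_j$ and $K_j$ count the monomials of degree $j$ and of degree at most $j$. The Hellinger distance is given by $h(f,g)^2=\int(\sqrt f-\sqrt g)^2$. The symbols $C$ and $c$, and the constants in $\lesssim$ and $\asymp$, may depend on the model, the prior, the truth and fixed auxiliary parameters, but not on $n$ or $\varepsilon$.

## 2 Motivation and Framework

### 2.1 Overfitted mixtures

Let $g_\varphi$ be the Gaussian density with parameter $\varphi=(\mu,\Sigma)$, which has dimension $d=p(p+3)/2$. The fitted model and the true density are
$$f_\theta=\sum_{j=1}^k w_jg_{\varphi_j},\qquad f_0=\sum_{i=1}^{k_0}w_i^0g_{\varphi_i^0},\qquad q=k-k_0\ge1 .$$
Write $d_0=k_0(d+1)-1$, and let $w_{(1)}\ge\dots\ge w_{(k)}$ be the ordered weights. For a prior $\Pi$ and independent observations $X_1,\dots,X_n$ from $f_0$, the marginal likelihood ratio is
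$$Z_n=\int\prod_{l=1}^n\frac{f_\theta(X_l)}{f_0(X_l)}\,\Pi(\mathrm d\theta).$$
The learning coefficient, or real log canonical threshold, is
$$\lambda=\lim_{s\downarrow0}\frac{\log\Pi\{\mathrm{KL}(f_0,f_\theta)\le s\}}{\log s}.$$

### 2.2 Learning coefficients

Yamazaki and Watanabe (2003) give upper bounds on $\lambda$ for general mixtures. Exact values are known for univariate Gaussian mixtures with a common known variance (Aoyagi, 2010), for Poisson mixtures (Sato and Watanabe, 2019) and for certain multinomial mixtures (Watanabe and Watanabe, 2022). Drton and Plummer (2017) note that Gaussian mixtures with unknown variances had not been treated, and use an upper bound in their singular BIC.

With Dirichlet parameter $\alpha$, the two standard bounds are $2\lambda\le d_0+\alpha q$, from emptying, and $2\lambda\le d_0+qd/2$, from merging at rate $n^{-1/4}$. They cross at $\alpha=d/2$. Ho and Nguyen (2016) show that Gaussian components can cancel to higher order, and Zhang and Zhang (2026) determine the largest possible order. Those results concern the worst configuration of the components. The marginal likelihood depends on the prior volume of all configurations.

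### 2.3 Conditional Laplace approximation and the feedback term

For any vector $\mu$ and symmetric matrix $\Sigma$, define polynomials $H_a$ by
$$e_\varphi(t)=\exp(\mu^\top t+t^\top\Sigma t/2)=\sum_aH_a(\varphi)t^a .$$
Fix a degree $N$, and put $\Phi(\varphi)=(H_a(\varphi))_{|a|\le N}\in\mathbb R^K$, where $K=K_N$. Near a true component, the fit is measured by a quadratic loss in $\sum_jw_j\Phi(\varphi_j)$, where $\varphi_j$ now denotes a displacement from that component.

Suppose for illustration that the loss is $|\sum_jw_j\Phi(\varphi_j)|^2/(2\varepsilon^2)$ and the weights are standard normal. The conditional Laplace approximation for the weights is then exact, and the feedback term is
$$\det\{I+\varepsilon^{-2}J\}^{-1/2}=\mathbb E\prod_j\exp\{-u(\varphi_j)^2/2\},\qquad J_{ij}=\Phi(\varphi_i)^\top\Phi(\varphi_j).\tag{2.1}$$
Here $u=\xi^\top\Phi$ with $\xi\sim N(0,\varepsilon^{-2}I_K)$. The left side favours configurations with small conditional information. The right side makes the components conditionally independent given $u$.

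The theorem of Frazier and Nott (2022) assumes nonsingular conditional information and does not apply here. We use instead an exact analogue of (2.1) for Dirichlet weights, together with a bound on how small the determinant can be.

## 3 The Behaviour of the Marginal Likelihood and the Posterior

### 3.1 Maintained Assumptions and Main Results

**Assumption 1.** The dimension is $p\ge2$, the $w_i^0$ are positive, and the $\varphi_i^0$ are distinct with positive definite covariances.

**Assumption 2.** (i) The weights are Dirichlet$(\alpha,\dots,\alpha)$ with $\alpha>0$. Independently of them, the $\varphi_j$ are independent draws from a law $\pi_0$. (ii) Near each $\varphi_i^0$, $\pi_0$ has a density bounded above and away from zero. (iii) $\int(|\mu|+\|\Sigma\|+\|\Sigma^{-1}\|)^s\,\mathrm d\pi_0<\infty$ for some $s>0$.

**Remark 1.** Assumption 2 covers normal–inverse-Wishart priors. The parameter space need not be compact, and the truth need not be generic.

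For $i=1,\dots,p$ define
$$m_i=(p+2)q+2i+1,\qquad L_i=\min\{j:S_j\ge m_i\},$$
and let
$$G(q)=\sum_{i=1}^p\left\{\frac{m_i}{L_i}+\frac{K_{L_i}}{p(p+1)}\right\},\qquad D(q)=G(q)-d-1,\qquad\alpha_*(q)=\frac{D(q)}q .$$

**Theorem 1.** *There is a constant $q_0=q_0(p)$ such that, under Assumptions 1–2 and for $q>q_0$,*
$$\lambda=\tfrac12\big[d_0+\min\{\alpha q,\,D(q)\}\big],\qquad \log Z_n=-\lambda\log n+o_P(\log n).$$
*For $q\le q_0$ the same conclusions hold with $\lambda=(d_0+\alpha q)/2$, provided $\alpha\le\alpha_*(q_0)$.*

Since $S_j\sim j^{p+1}/(p+1)!$, each $L_i$ is asymptotic to $\{(p+2)!\,q\}^{1/(p+1)}$. Hence
$$\alpha_*(q)\sim\frac{(p+1)(p+2)}{\{(p+2)!\,q\}^{1/(p+1)}},\qquad q\to\infty.\tag{3.1}$$
For fixed $\alpha$, both bounds of Section 2.2 therefore have the wrong order in $q$.

**Remark 2.** The value $D(q)$ is attained by configurations in which $q+1$ components surround one true component. Their means fill a randomly oriented ellipsoid with semi-axes $n^{-1/(2L_i)}$. The dependence of $m_i$ on $i$ comes from the freedom in the orientation.

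### 3.2 Emptying and merging

The next result shows that $\alpha_*(q)$ separates two kinds of posterior behaviour.

**Theorem 2.** *Under Assumptions 1–2, let $q>q_0$ and $\delta>0$. The posterior probability of each event below tends to one in probability.*

*(i) If $\alpha<\alpha_*(q)$: $\;n^{-1/2-\delta}\le w_{(j)}\le n^{-1/2+\delta}$ for every $j>k_0$.*

*(ii) If $\alpha>\alpha_*(q)$: $\;w_{(k)}\ge n^{-\delta}$, and some $\varphi_i^0$ has $q+1$ fitted components within distance $\delta$.*

Consider estimating the order by the number of weights exceeding $n^{-1/4}$. This count converges to $k_0$ below the threshold and to $k$ above it. By (3.1), no fixed $\alpha$ gives a consistent count for all $k$.

### 3.3 A determinant inequality

Let $\mathbb B=\{\varphi:|\mu|\le1,\|\Sigma\|\le1\}$, and normalize Lebesgue measure $|\cdot|$ on $\mathbb R^d$ so that $|\mathbb B|=1$. For an invertible matrix $R$, write $R\varphi=(R\mu,R\Sigma R^\top)$. A *box* is a set $B=\bar\varphi+R\mathbb B$ with $\|R\|\le1$. Its volume is $|\det R|^{p+2}$.

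For $K$ typical points of a box $B$, the determinant of $(\Phi(\varphi_1),\dots,\Phi(\varphi_K))$ has order $|B|^{S_N/(p+2)}$. Sets that do not concentrate in a small box satisfy a bound with a smaller exponent.

**Theorem 3.** *There are $c_p>0$ and $N_p$, depending only on $p$, with the following property. Let $N\ge N_p$ and*
$$\kappa=S_N/(p+2)-c_pN^{p+1}.$$
*Let $E\subset\mathbb B$ be semialgebraic with $\tau=|E|>0$. Suppose that, for some $C_0,\delta>0$,*
$$|E\cap B|\le C_0\,\tau|B|^\delta\quad\text{for every box }B.\tag{3.2}$$
*Then the tuples in $E^K$ with $|\det(\Phi(\varphi_1),\dots,\Phi(\varphi_K))|\ge c\tau^\kappa$ have measure at least $c\tau^K$. Here $c>0$ depends only on $p,N,C_0,\delta$ and the complexity of $E$, meaning the number and degrees of its defining polynomials.*

**Remark 3.** In our application $S_N/(p+2)=q+O(N^p)$, and conditioning on $K$ components adds $K=O(N^p)$ to the exponent. The saving $c_pN^{p+1}$ absorbs both errors, which is why Theorem 1 is exact.

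**Remark 4.** Several ingredients are borrowed. Condition (3.2) is a version of the two-ends condition of Wolff (1995). Bounding determinants through derivatives and invariant theory follows the approach of Gressman (2019). Step 2 of Appendix B is a case of the semistability theorem of Kempf (1978). Gauss–Hermite rules are used to build cancelling mixtures by Wu and Yang (2020) and Zhang and Zhang (2026). Unequal scales appear in the upper bounds of Aoyagi (2019) for Vandermonde type singularities. Passing from prior volumes to posterior statements through tests follows Rousseau and Mengersen (2011).

## 4 Examples

### 4.1 Bivariate mixtures

For $p=2$ we have $d/2=5/2$, whereas (3.1) gives $\alpha_*(q)\sim(72/q)^{1/3}$. Here $m_1=4q+3$ and $m_2=4q+5$.

For every even $L$, $S_L$ is divisible by four, so there is a $q$ with $S_L=4q+4$. For this $q$ we have $L_1=L$ and $L_2=L+1$. The value $G(q)$ is then smaller by $1/\{L(L+1)\}$ than the best value with a common scale. Thus a formula based on spherical merging is wrong for infinitely many $q$.

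### 4.2 Moderate overfitting

The $d/2$ rule fails well before the range of Theorem 2. Let
$$\bar\alpha=\frac{p(p+2)}4+\frac{M_3}{4q}.$$
Then $\bar\alpha<d/2$ exactly when $q>(p+1)(p+2)/6$, which holds for all $q\ge2^p-1$.

**Proposition 1.** *Under Assumptions 1–2, let $q\ge2^p-1$, $\alpha>\bar\alpha$ and $\delta>0$. The posterior probability that $w_{(k_0+1)}\ge n^{-\bar\alpha/(2\alpha)-\delta}$ tends to one in probability.*

For example, $p=2$ and $q=3$ give $\bar\alpha=7/3$. For $7/3<\alpha<5/2$, the largest surplus weight exceeds $n^{-1/2}$ by a power of $n$.

## 5 Discussion

Integrating out the weights conditionally on the components reduces the problem to the geometry of a determinant. For large $q$ only boxes contribute, and optimizing over their shapes is a linear programme with an explicit solution.

Three questions remain. We have not determined $\lambda$ for $q\le q_0(p)$ and general $\alpha$. Our estimates ignore factors $n^{o(1)}$, so they do not give the coefficient of $\log\log n$ in $\log Z_n$. Theorem 2 also leaves open the posterior behaviour at $\alpha=\alpha_*(q)$.

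## Appendix A: Proofs of Main Results

### A.1 Preliminaries

We identify $\Phi(\varphi)$ with $e_\varphi$ truncated at degree $N$. We have
$$e_{\varphi+\varphi'}=e_\varphi e_{\varphi'},\qquad e_{R\varphi}(t)=e_\varphi(R^\top t).\tag{A.1}$$
So translations act on $\Phi$ by unipotent matrices, and $R=\mathrm{diag}(r)$ multiplies $H_a$ by $r^a$. The $H_a$ are linearly independent, since $H_a(\mu,0)=\mu^a/a!$. In one variable, the recurrence $jH_j=\mu H_{j-1}+vH_{j-2}$ gives the following fact.

**(F)** Two consecutive coefficients of $\exp(\mu t+vt^2/2)$ vanish only if $\mu=v=0$.

It is convenient to allow unnormalized weights, with the measure
$$\nu=\prod_jw_j^{\alpha-1}\,\mathrm dw_j\,\pi_0(\mathrm d\varphi_j).$$
For $f=\sum_jw_jg_{\varphi_j}$, put $\chi(f)^2=\int(f-f_0)^2/f_0$ and $W_q(\varepsilon)=\nu\{\|f-f_0\|_1\le\varepsilon\}$. With $s=\sum_jw_j$, the measure $\nu$ is proportional to $s^{k\alpha-1}\mathrm ds\,\Pi(\mathrm d\theta)$. Also $\chi(f)\le\varepsilon$ implies $|s-1|\le\varepsilon$ and $\chi(f/s)\lesssim\varepsilon$. Hence
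$$\Pi\{\chi\le C\varepsilon\}\gtrsim\varepsilon^{-1}\nu\{\chi\le\varepsilon\},\qquad\Pi\{h(f_\theta,f_0)\le\varepsilon\}\lesssim\varepsilon^{-1}W_q(3\varepsilon).\tag{A.2}$$

**Lemma 1.** *Let $q$ be large, $L=L_p-1$ and $x_i=1/L_i$. Then every $L_i$ equals $L$ or $L+1$, and*
$$G(q)=\sum_im_ix_i+\sum_{|a|\le L}(1-a^\top x)=K_L+\sum_i(m_i-S_L)x_i.\tag{A.3}$$
*There are $\vartheta_a\in[0,1]$, $|a|\le L+1$, with $\vartheta_a=1$ for $|a|<L$ and*
$$\sum_a\vartheta_aa_i=m_i,\qquad\sum_a\vartheta_a=G(q).\tag{A.4}$$
*Moreover $\alpha_*(q+1)<\alpha_*(q)$.*

*Proof.* The first claim follows from $m_p-m_1=2p-2\le L\le S_L-S_{L-1}$. The identity $\sum_{|a|\le j}(1-|a|/j)=K_j/(p+1)$ gives $K_j/\{p(p+1)\}=K_L/p-S_L/j$ for $j=L,L+1$. This proves (A.3).

Start from $\vartheta_a=1\{|a|\le L\}$, and let $v_i=m_i-S_L$. There are two cases.

- If $L_1=L$, then $|v_i|\le L$. For each $i$, add $v_i/L_i$ to the weight of the monomial $t_i^{L_i}$.
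- Otherwise $0<v_i\le S_{L+1}-S_L=K_L$. Give the monomials of degree $L+1$ that are not pure powers a common weight, chosen so that they contribute $v=\min(v_1,K_L-L-1)$ to each coordinate. Give $t_i^{L+1}$ the weight $(v_i-v)/(L+1)$.

In both cases the weights lie in $[0,1]$, and (A.4) follows from (A.3).

The increment of $m_i/j+K_j/\{p(p+1)\}$ from $j$ to $j+1$ is $(S_j-m_i)/\{j(j+1)\}$, so $L_i$ minimizes this expression. Thus $D$ is a minimum of affine functions of $q$. For large $q$ the active function has a positive intercept, which gives the last claim. ∎

### A.2 Lower bounds on the prior mass

**Lemma 2.** *(i) $\Pi\{\chi\le C\varepsilon\}\gtrsim\varepsilon^{d_0+\alpha q}$.*

*(ii) Let $L\ge2$, $q+1\ge\lceil(L+1)/2\rceil^p$ and $1/L\ge x_1\ge\dots\ge x_p\ge1/(L+1)$. Then $\Pi\{\chi\le C\varepsilon\}\gtrsim\varepsilon^{d_0+\Psi}$, where*
$$\Psi=\sum_im_ix_i+\sum_{|a|\le L}(1-a^\top x)-d-1 .$$

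*Proof.* Near $\varphi=0$, the map $\varphi\mapsto g_{\varphi_i^0+\varphi}$ is smooth into $L^2(1/f_0)$. In that space,
$$g_{\varphi_i^0+\varphi}=\sum_{|a|\le L}H_a(\varphi)(-\partial)^ag_{\varphi_i^0}+O\{(|\mu|+\|\Sigma\|^{1/2})^{L+1}\}.\tag{A.5}$$

For (i), take $k_0$ components with weights and parameters within $\varepsilon$ of the truth. Give the others weights below $\varepsilon$ and parameters in a fixed small neighbourhood of $\varphi_1^0$. Then apply (A.2).

For (ii), match $k_0-1$ components to $(w_i^0,\varphi_i^0)$, $i\ge2$, in the same way. We construct the remaining $q+1$ components in three steps.

*A regular solution.* Let $(y_j,\omega_j)$ be the tensor Gauss–Hermite rule with $\ell=\lceil(L+1)/2\rceil$ nodes per axis. Repeat nodes and split their weights to obtain $q+1$ points. At $w_j=w_1^0\omega_j$ and $\varphi'_j=(y_j,-I)$, the functions
$$c_a=\sum_jw_jH_a(\varphi_j')-w_1^01\{a=0\},\qquad|a|\le L,$$
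all vanish, because the rule is exact in degrees below $2\ell$.

Their Jacobian has full rank there. Otherwise a nonzero polynomial $P$ of degree below $2\ell$ would vanish, with its gradient, at every node. Write $P=P_0+\sum_i\mathrm{He}_\ell(\mu_i)P_i$, where $\mathrm{He}_\ell$ is the Hermite polynomial and each $P_i$ has degree below $\ell$ in each variable. Vanishing on the grid gives $P_0=0$. Vanishing of the gradient then gives $P_i=0$, a contradiction.

Consequently the set $\mathcal S$ of nearby $(w,\varphi')$ with $|c_a|\le\varepsilon^{1-a^\top x}$ for all $|a|\le L$ has measure $\gtrsim\prod_{|a|\le L}\varepsilon^{1-a^\top x}$.

*Rescaling.* Put $r_i=\varepsilon^{x_i}$ and $R=U\,\mathrm{diag}(r)$, where $U$ is upper unitriangular with entries in $[-1,1]$. Set $\varphi_j=\varphi_1^0+R\varphi_j'$. By (A.1), (A.5) and $\|R\|^{L+1}\lesssim\varepsilon$, every point of $\mathcal S$ gives $\chi\lesssim\varepsilon$. This map multiplies volume by $\prod_ir_i^{(q+1)(p+2)}$.

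*Orientation.* The nodes span $\mathbb R^p$. So if $U$ and $U'$ produce the same configuration, then $R'^{-1}R$ is bounded. This forces $|(U'^{-1}U)_{ij}|\lesssim r_i/r_j$ for $i<j$. Lebesgue measure on the unitriangular group is invariant, so each configuration arises from a set of $U$ of measure $\lesssim\prod_{i<j}r_i/r_j$. Taking the union over $U$ therefore gains the factor
$$\prod_{i<j}r_j/r_i=\prod_ir_i^{2i-1-p}.$$

Since $(q+1)(p+2)+2i-1-p=m_i$, these configurations have measure $\gtrsim\varepsilon^{\Psi+d+1}$. Now apply (A.2). ∎

### A.3 An upper bound for one cluster

Let $N_0=6d+3$.

**Lemma 3.** *Let $w_->0$, and put $F(w,\varphi)=(wH_a(\varphi))_{|a|\le N_0}$ on $\mathcal X=[w_-,2]\times\mathbb R^d$. For $T>0$,*
$$\int_{\mathcal X}\int_{\mathcal X}\exp\{-T^2|F(z)-F(z')|^2/2\}\,\mathrm dz\,\mathrm dz'\lesssim T^{-(d+1)}.$$

*Proof.* Up to bounded factors, the derivative of $F$ is multiplication by $e_\varphi$ on polynomials of degree at most two. Its truncation to degree two is inverted by multiplication by $e_{-\varphi}$. Hence all $d+1$ singular values are $\gtrsim(1+|\varphi|)^{-2}$.

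The largest singular value is at least $|(H_a(\varphi))_{|a|\le N_0}|$. Restrict $e_\varphi$ to a unit direction $t$ with $|\mu^\top t|+|t^\top\Sigma t|\gtrsim|\varphi|$. Fact (F) and homogeneity show that this norm is $\gtrsim(1+|\varphi|)^{(N_0-1)/2}$. So the largest $(d+1)$-minor of the derivative is $\gtrsim(1+|\varphi|)^{d+1}$.

By symmetry we may restrict the integral to $|\varphi|\ge|\varphi'|$. Split the $z$ domain according to which minor is largest, and change variables to the corresponding coordinates of $F$. Bézout's theorem bounds the number of regular preimages. The inner integral is therefore $\lesssim T^{-(d+1)}(1+|\varphi'|)^{-(d+1)}$, which is integrable in $z'$. ∎

Fix $w_*\in(0,1]$. Let $U_q(\varepsilon)$ be the measure, under $\prod_jw_j^{\alpha-1}\mathrm dw_j\,\mathrm d\varphi_j$, of the points $(w_j,\varphi_j)_{j=0}^q\in((0,2]\times\frac12\mathbb B)^{q+1}$ satisfying
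$$\Big|\sum_jw_j\Phi(\varphi_j)-w_*\Phi(0)\Big|\le\varepsilon .$$

**Lemma 4.** *There is $q_0(p)$ such that the following holds. Let $\bar q\ge q_0$, and let $N$ be the value of $L_p$ at $\bar q$. For $0\le q\le\bar q$,*
$$U_q(\varepsilon)\le\varepsilon^{\,d+1+q\min\{\alpha,\alpha_*(\bar q)\}-o(1)}.$$

*Proof.* At $\bar q$ we have $S_N\le m_p+K_{N-1}$, so $S_N/(p+2)\le\bar q+O(N^p)$. Choose $q_0$ so that, for every $\bar q\ge q_0$, Lemma 1 and Theorem 3 apply, $N>N_0+1$, and
$$\bar q\ge K+\kappa.\tag{A.6}$$

*Step 1: integrating out the weights.* Put $w_-=w_*/\{4(\bar q+1)\}$. For small $\varepsilon$ some weight is at least $2w_-$, and by symmetry we may take it to be $w_0$.

For $s\in[1/2,1]$ and $\varphi_*\in\frac12\mathbb B$, apply the map $(w_j,\varphi_j)\mapsto(sw_j,\varphi_j+\varphi_*)$. It changes the measure by a bounded factor. By (A.1), it replaces the target $w_*\Phi(0)$ by $sw_*\Phi(\varphi_*)$ and replaces $\varepsilon$ by $C\varepsilon$.

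Average over $(s,\varphi_*)$, and enlarge the domains of both the target and component $0$ to $[w_-,2]\times\mathbb B$. Bound the indicator of $\{|y|\le C\varepsilon\}$ by a multiple of $\exp\{-|y|^2/(2\varepsilon^2)\}=\mathbb E e^{\mathrm i\xi^\top y}$. For $j\ge1$, bound $w_j^{\alpha-1}$ by $Cw_j^{\alpha-1}e^{-w_j}$, and use
$$\int_0^\infty e^{\mathrm iwu}w^{\alpha-1}e^{-w}\,\mathrm dw=\Gamma(\alpha)(1-\mathrm iu)^{-\alpha}.$$
With $u=\xi^\top\Phi$ as in (2.1), we obtain
$$U_q(\varepsilon)\lesssim\mathbb E\big[|A(u)|^2\mathcal I(u)^q\big],\tag{A.7}$$
where
$$A(u)=\int_{w_-}^2\int_{\mathbb B}e^{\mathrm iwu(\varphi)}\,\mathrm d\varphi\,\mathrm dw,\qquad\mathcal I(u)=\int_{\mathbb B}(1+|u(\varphi)|)^{-\alpha}\,\mathrm d\varphi .$$

Lemma 3 gives $\mathbb E|A|^2\lesssim\varepsilon^{d+1}$. By Hölder's inequality, it suffices to bound the right side of (A.7) for $q=\bar q$, which we assume from now on.

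Let $E_T=\{\varphi\in\mathbb B:|u(\varphi)|\le T\}$. Then $\mathcal I(u)\lesssim\varepsilon^\alpha+\sum_TT^{-\alpha}|E_T|$, with the sum over dyadic $T\in[1,1/\varepsilon]$. The lemma will follow from the uniform bound
$$\mathbb E\big[|A|^2|E_T|^q\big]\le\varepsilon^{G-o(1)}T^{D},\tag{A.8}$$
where $G=G(q)$ and $D=D(q)$. Indeed, $\varepsilon^GT^{D-\alpha q}\le\varepsilon^{d+1+\min(D,\alpha q)}$ throughout this range of $T$.

*Step 2: a net of boxes.* Fix dyadic numbers $r_1\le\dots\le r_p\le1$, and identify $r$ with $\mathrm{diag}(r)$. The entries above the diagonal are local coordinates on the orthogonal group at the identity. Hence the set $\{O:\|r^{-1}Or\|\le C\}$ has Haar measure $\gtrsim\prod_{i<j}r_i/r_j$.

Take a maximal family of disjoint left translates of this set. Every orthogonal $O$ then satisfies $\|r^{-1}O'^\top Or\|\lesssim1$ for one of the chosen matrices $O'$. For each $O'$, cover $\mathbb B$ by translates of $O'r\mathbb B$, using a maximal packing. This gives a family $\mathcal B_r$ of boxes with bounded centres and
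$$\#\mathcal B_r\lesssim\prod_ir_i^{-(p+2)+2i-1-p}.\tag{A.9}$$
By the singular value decomposition, the part of any box lying in $\mathbb B$ is covered by boundedly many members of $\bigcup_r\mathcal B_r$ of comparable volume.

*Step 3: selecting a box.* Realizations with $|E_T|<\varepsilon^G$ contribute $O(\varepsilon^G)$ to (A.8), so assume $|E_T|\ge\varepsilon^G$. Fix $\delta\in(0,1/2)$. Choose $B=\bar\varphi+R\mathbb B$ in the net that maximizes $|E_T\cap B|\,|B|^{-\delta}$ up to a factor of two. Then, for every box $B'$,
$$|E_T\cap B'|\lesssim|E_T\cap B|\,(|B'|/|B|)^\delta .$$

It follows that $E=R^{-1}(E_T\cap B-\bar\varphi)$ satisfies (3.2). Its complexity is bounded in terms of $N$ and $p$. Choose a dyadic $\tau\le1$ with $\tau\asymp|E|$. Taking $B'=\mathbb B$ gives
$$|B|\gtrsim\varepsilon^{2G},\qquad\tau\gtrsim\varepsilon^G,\qquad|E_T|\lesssim\varepsilon^{-2G\delta}|B|\tau .$$
In particular, only $O\{\log^{p+1}(1/\varepsilon)\}$ pairs $(r,\tau)$ can occur.

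Let $\mathcal T_\tau\subset\mathbb B^K$ be the set of tuples whose determinant is at least $c\tau^\kappa$ in absolute value. Theorem 3 yields
$$|E_T|^q\lesssim\varepsilon^{-2Gq\delta}\sum_{r,\tau}\sum_{B\in\mathcal B_r}|B|^q\tau^{q-K}\int_{\mathcal T_\tau}\prod_{j=1}^K1\{|u(\bar\varphi+R\varphi_j)|\le T\}\,\mathrm d\varphi_1\cdots\mathrm d\varphi_K .\tag{A.10}$$

*Step 4: one box and one tuple.* Write $u(\bar\varphi+R\varphi)=\zeta^\top\Phi(\varphi)$. By (A.1), the density of $\zeta$ is bounded by a multiple of
$$\prod_a\varepsilon r^{-a}\exp(-c\,\varepsilon^2r^{-2a}\zeta_a^2).$$
The indicators in (A.10) confine $\zeta$ to a symmetric convex set of volume $\lesssim T^K\tau^{-\kappa}$. This set contains a cube of side $cT$, so it is covered by $O(\tau^{-\kappa})$ cubes of side $T$.

On any one of these cubes, the density is bounded by a multiple of
$$\prod_a\varepsilon r^{-a}\exp\{-(\zeta_a-z_a)^2/(2\sigma_a^2)\}.$$
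Here we take $\sigma_a\asymp r^a/\varepsilon$ and $z_a=0$ if $|a|>N_0$ and $r^a<\varepsilon T$. Otherwise we take $\sigma_a=T$, and $z_a$ is the corresponding coordinate of the centre of the cube. Since $\vartheta_a=1$ for $|a|\le N_0$, in every case
$$\varepsilon r^{-a}\sigma_a\lesssim(\varepsilon Tr^{-a})^{\vartheta_a}.$$

Write $|A|^2$ as a double integral in the coordinates $R^{-1}(\varphi-\bar\varphi)$, which produces the Jacobian $|B|^2$. Integrate over $\zeta\in\mathbb R^K$ against the Gaussian bound. The centres $z_a$ contribute only a factor of modulus one. Dropping the coordinates with $|a|>N_0$ from the resulting exponent leaves the integral in Lemma 3. Therefore, by (A.4),
$$\begin{aligned}\mathbb E\Big[|A|^2\prod_j1\{|u(\bar\varphi+R\varphi_j)|\le T\}\Big]&\lesssim\tau^{-\kappa}|B|^2T^{-(d+1)}\prod_a(\varepsilon Tr^{-a})^{\vartheta_a}\\&=\tau^{-\kappa}|B|^2\,\varepsilon^GT^D\prod_ir_i^{-m_i}.\end{aligned}$$

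*Step 5: summation.* Insert this bound and (A.9) into (A.10). The exponent of $r_i$ is
$$-(p+2)+(2i-1-p)+(q+2)(p+2)-m_i=0 .$$
The exponent of $\tau$ is $q-K-\kappa$, which is nonnegative by (A.6). Each pair $(r,\tau)$ thus contributes $O(\varepsilon^{G-2Gq\delta}T^D)$. Since $\delta$ is arbitrary, (A.8) follows. ∎

### A.4 An upper bound for the whole mixture

**Lemma 5.** *For $\bar q\ge q_0$ and $0\le q\le\bar q$,*
$$W_q(\varepsilon)\le\varepsilon^{\,k_0(d+1)+q\min\{\alpha,\alpha_*(\bar q)\}-o(1)}.$$
*For $q=\bar q+1$, the same bound holds after removing the configurations in which some $\varphi_i^0$ has $q+1$ components within a fixed distance $\delta>0$. On the set defining $W_q(\varepsilon)$, the $k_0$ largest weights are bounded away from zero for small $\varepsilon$.*

*Proof.* Let $\bar\Gamma$ be the one-point compactification of $\mathbb R^p\times\{\Sigma\succeq0\}$. Let $\mathcal G$ be the span of the constants and the continuous compactly supported functions. For $\gamma\in\mathcal G$, the Gaussian expectation $u_\gamma(\varphi)$ of $\gamma$ extends continuously to $\bar\Gamma$. It is analytic near each $\varphi_i^0$.

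*Linear independence.* Take distinct points $z_1,\dots,z_s\in\bar\Gamma$ with $z_i=\varphi_i^0$ for $i\le k_0$. We claim that the functionals
$$\gamma\mapsto\int\gamma\,(-\partial)^ag_{z_i}\quad(i\le k_0,\ a\in\mathbb N^p),\qquad\gamma\mapsto u_\gamma(z_i)\quad(i>k_0)\tag{A.11}$$
are linearly independent on $\mathcal G$. Restrict a linear relation to compactly supported $\gamma$ and take moment generating functions. This gives $\sum_iP_ie_{z_i}=0$, with polynomials $P_i$ and the sum over finite $z_i$. Comparing growth along a generic ray shows that every $P_i$ vanishes. Taking $\gamma=1$ then removes the point at infinity.

Consequently, as $\|f-f_0\|_1\to0$, the configuration approaches the compact set
$$\mathcal Z=\Big\{(w,\varphi)\in([0,2]\times\bar\Gamma)^k:\sum_jw_j\delta_{\varphi_j}=\sum_iw_i^0\delta_{\varphi_i^0}\Big\}.$$
This proves the last assertion. For the others, it suffices by compactness to work near one point of $\mathcal Z$.

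*Separating the clusters.* At that point, let $z_1,\dots,z_s$ be the distinct component values, with index sets $\mathcal J_1,\dots,\mathcal J_s$. Define
$$c_a^i=\sum_{j\in\mathcal J_i}w_jH_a(\varphi_j-z_i)-w_i^01\{a=0\}\quad(i\le k_0),\qquad c_0^i=\sum_{j\in\mathcal J_i}w_j\quad(i>k_0).$$
Give the weights degree zero, and the mean and covariance displacements degrees one and two. Then $c_a^i$ is homogeneous of degree $|a|$.

By Hilbert's basis theorem there is $N'\ge N$ such that, for each $i\le k_0$, the $c_a^i$ with $|a|\le N'$ generate an ideal $\mathfrak c_i$ containing all the others. Let $\mathfrak d_i$ be the ideal generated by the displacements in $\mathcal J_i$. By homogeneity, $c_a^i\in\mathfrak d_i\mathfrak c_i$ for $|a|>N'$.

For $\gamma\in\mathcal G$, cluster $i\le k_0$ contributes to $\int\gamma(f-f_0)$ an analytic function with Taylor series
$$\sum_ac_a^i\int\gamma\,(-\partial)^ag_{z_i}.$$
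Ideals in the Noetherian local ring of convergent power series are closed in its adic topology, by Krull's theorem. So the part of this series with $|a|>N'$ lies in $\mathfrak d_i\mathfrak c_i$. It is therefore $o(1)\max_{|a|\le N'}|c_a^i|$ as the neighbourhood shrinks. A cluster with $i>k_0$ contributes $c_0^i\{u_\gamma(z_i)+o(1)\}$, because its weights are nonnegative.

Now let $\gamma$ range over a finite family dual to the functionals (A.11) with $|a|\le N'$. We obtain
$$\max|c_a^i|\le C\|f-f_0\|_1+o(1)\max|c_a^i|,$$
where the maxima are over all $i$ and $|a|\le N'$. On a sufficiently small neighbourhood, all these $c_a^i$ are therefore $O(\varepsilon)$.

*Counting.* Put $q_i=\#\mathcal J_i-1$ for $i\le k_0$, and let $q'$ be the number of remaining indices. Then $q'+\sum_iq_i=q$, and the local contribution to $W_q(\varepsilon)$ is
$$\lesssim\varepsilon^{\alpha q'}\prod_{i\le k_0}U_{q_i}(C\varepsilon).$$
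Lemma 4 gives the first assertion. For the second, use neighbourhoods of radius below $\delta$. Only those with every $q_i\le q-1=\bar q$ then contribute. ∎

### A.5 Proofs of Theorems 1 and 2 and Proposition 1

Let $\varepsilon_n=n^{-1/2}\log n$ and $\mathcal N_n=\{h(f_\theta,f_0)\le\varepsilon_n\}$. Write $Z_n(\mathcal A)$ for the integral defining $Z_n$, restricted to $\mathcal A$.

**Lemma 6.** *For measurable sets $\mathcal A_n$ and any $b>0$, with probability tending to one,*
$$Z_n(\mathcal A_n)\le\Pi(\mathcal A_n\cap\mathcal N_n)\log n+n^{-b},\qquad Z_n\ge\tfrac14\Pi\{h(f_\theta,f_0)\le n^{-1/2}/\log n\}.$$

*Proof.* Markov's inequality handles $\mathcal A_n\cap\mathcal N_n$. By Assumption 2(iii), there is $b'$ such that the set on which some $|\mu_j|$, $\|\Sigma_j\|$ or $\|\Sigma_j^{-1}\|$ exceeds $n^{b'}$ has prior mass $O(n^{-b-1})$. Markov's inequality handles this set too.

The rest of $\mathcal N_n^c$ has an $L^1$ net of radius $n^{-b-2}$, with polynomially many points, all outside $\mathcal N_n$. Let $\Omega_n$ be the event that every net point has likelihood ratio at most one. Each of these likelihood ratio tests has both error probabilities at most $e^{-(\log n)^2/2}$. Hence $P_0(\Omega_n)\to1$, and $P_\theta(\Omega_n)\lesssim n^{-b-1}$ uniformly on the remaining set. Fubini's theorem and Markov's inequality complete the first bound.

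On the ball in the second bound, the total variation distance between $P_\theta^n$ and $P_0^n$ is at most $1/\log n$. So at each such $\theta$, the likelihood ratio is below $1/2$ with probability at most $2/\log n$. With probability tending to one, it is therefore at least $1/2$ on half of the prior mass of the ball. ∎

*Proof of Theorem 1.* Enlarge $q_0$ so that $q+1\ge\lceil L_p/2\rceil^p$ for all $q\ge q_0$. This is possible because $L_p\asymp q^{1/(p+1)}$. For $q>q_0$, Lemma 2 applies with $x_i=1/L_i$, and $\Psi=D(q)$ by (A.3). Lemma 5 with $\bar q=q$, together with (A.2), gives the matching upper bound.

Since $h^2\le\mathrm{KL}\le\chi^2$, both $\Pi\{h\le\varepsilon\}$ and $\Pi\{\mathrm{KL}\le\varepsilon^2\}$ equal $\varepsilon^{2\lambda+o(1)}$ with the stated $\lambda$. Lemma 6 gives the expansion of $\log Z_n$. For $q\le q_0$, use Lemma 2(i) and $\bar q=q_0$. ∎

*Proof of Theorem 2.* Write $\varepsilon=\varepsilon_n$. By Lemma 6, a set has vanishing posterior probability if its intersection with $\mathcal N_n$ has prior mass at most $\varepsilon^{2\lambda+c}$ for some $c>0$. Let $\varpi=\prod_jw_j$, and display the Dirichlet parameter as a subscript. Then $\mathrm d\Pi_\alpha/\mathrm d\Pi_{\alpha'}$ is proportional to $\varpi^{\alpha-\alpha'}$.

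For (i), choose $\alpha'\in(\alpha,\alpha_*(q))$. Then
$$\Pi_\alpha(\mathcal N_n,\ \varpi\ge\varepsilon^{q-\delta})\lesssim\varepsilon^{-(\alpha'-\alpha)(q-\delta)}\Pi_{\alpha'}(\mathcal N_n)=\varepsilon^{2\lambda+(\alpha'-\alpha)\delta+o(1)}.$$
Deleting a component of weight below $\varepsilon$ changes $f$ by at most $\varepsilon$ in $L^1$. So Lemma 5, with $\bar q=q$, gives
$$\Pi_\alpha(\mathcal N_n,\ w_{(k)}\le\varepsilon^{1+\delta})\lesssim\varepsilon^{\alpha(1+\delta)-1}W_{q-1}(C\varepsilon)\le\varepsilon^{2\lambda+\alpha\delta-o(1)}.$$
On the rest of $\mathcal N_n$, the $k_0$ largest weights are bounded below. The other $q$ weights each exceed $\varepsilon^{1+\delta}$, and their product is $O(\varepsilon^{q-\delta})$. Each of them is therefore $O(\varepsilon^{1-q\delta})$. Since $\delta$ is arbitrary, (i) follows.

For (ii), choose $\alpha'\in(\alpha_*(q),\alpha)$. The learning coefficient is the same at $\alpha$ and $\alpha'$, so
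$$\Pi_\alpha(\mathcal N_n,\ \varpi\le\varepsilon^\delta)\lesssim\varepsilon^{\delta(\alpha-\alpha')}\Pi_{\alpha'}(\mathcal N_n)=\varepsilon^{2\lambda+\delta(\alpha-\alpha')+o(1)}.$$
This gives the claim about the weights, because $w_{(k)}\ge\varpi$. The claim about the components follows from the second part of Lemma 5 with $\bar q=q-1$, since $\min\{\alpha,\alpha_*(q-1)\}>\alpha_*(q)$. ∎

*Proof of Proposition 1.* Lemma 2(ii), with $L=3$ and $x_i=1/4$, gives $\Psi=q\bar\alpha$. By Lemma 6, $Z_n\ge n^{-(d_0+q\bar\alpha)/2-o(1)}$ with probability tending to one.

Lemma 5, with any $\bar q\ge\max(q,q_0)$, gives $\Pi_{\alpha'}(\mathcal N_n)\le\varepsilon_n^{d_0-o(1)}$ for every $\alpha'>0$. For $y>q\bar\alpha/\alpha$ and $\alpha'<\alpha$ it follows that
$$\Pi_\alpha(\mathcal N_n,\ \varpi\le\varepsilon_n^y)\le\varepsilon_n^{d_0+y(\alpha-\alpha')-o(1)}.$$
For small $\alpha'$ the exponent exceeds $d_0+q\bar\alpha$. Lemma 6 and the inequality $w_{(k_0+1)}^q\ge\varpi$ finish the proof. ∎

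## Appendix B: Proof of the Determinant Inequality

We use the Yomdin–Gromov lemma in its triangular, or cellular, form (Burguet, 2008; Binyamini and Novikov, 2021).

> Let $E\subset[-1,1]^d$ and $F:E\to[-1,1]^K$ be semialgebraic, and let $N\ge1$. Up to a null set, $E$ is covered by the images of at most $C$ maps $\psi:(0,1)^d\to E$ of class $C^N$. The $i$th coordinate of $\psi$ depends only on the first $i$ variables. All derivatives of $\psi$ and $F\circ\psi$ of order at most $N$ are bounded by $C$. The constant $C$ depends only on $d$, $K$, $N$ and the complexities of $E$ and $F$.

*Proof of Theorem 3.* Let $\mathcal K$ be the convex hull of $\pm\Phi(E)$, regarded as a set of polynomials in $t$. It has nonempty interior because $|E|>0$. Steps 1–4 show that
$$\mathrm{vol}(\mathcal K)\gtrsim\tau^\kappa,\tag{B.1}$$
and Step 5 deduces the theorem.

*Step 1: a chart.* Apply a linear map that makes $\mathcal K$ comparable to the unit ball. Use the lemma with $F$ equal to $\Phi$ followed by this map, listing the coordinates of $\Sigma$ before those of $\mu$. We obtain a chart
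$$\psi(y,z)=(\mu(y,z),\Sigma(y)),\qquad y\in(0,1)^{d-p},\ z\in(0,1)^p,$$
whose image has measure $\gtrsim\tau$. All derivatives of $\Phi\circ\psi$ of order at most $N$ lie in $C\mathcal K$.

Call a point of the image *regular* if it has a preimage at which the Jacobian of $\psi$ is at least $c\tau$ in absolute value. For small $c$, the regular points have measure $\gtrsim\tau$. Translate one of them to the origin. By (A.1), this does not change $\mathrm{vol}(\mathcal K)$.

At its preimage, define the linear and quadratic forms
$$\ell_i(t)=(\partial_{z_i}\mu)^\top t,\qquad Q_l(t)=t^\top(\partial_{y_l}\Sigma)t/2 .$$
Let $\Delta_1$ and $\Delta_2$ be the absolute determinants of these two families. The chart is triangular, so
$$\Delta_1\Delta_2\gtrsim\tau,\qquad\Delta_1\lesssim1,\qquad\Delta_2\lesssim1.$$

Let $\mathcal K_j$ be the set of degree $j$ parts of those elements of $\mathcal K$ that have degree at most $j$. Choosing a block triangular basis gives
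$$\mathrm{vol}(\mathcal K)\gtrsim\prod_{j=0}^N\mathrm{vol}(\mathcal K_j).$$

Differentiate $e_\psi$ at the chosen point, $b$ times in the $z$ variables and $b'$ times in the $y$ variables. The result is the corresponding product of $b$ forms $\ell_i$ and $b'$ forms $Q_l$, plus terms of degree below $b+2b'$. This is because a derivative of the exponent has degree at most one if it involves $z$, and at most two otherwise. Hence every such product lies in $C\mathcal K_j$, where $j=b+2b'\le N$.

*Step 2: the volume spanned by the products.* We claim that, whenever $j=b+2b'\le N$,
$$\mathrm{vol}(\mathcal K_j)\gtrsim\Delta_1^{bM_j/p}\,\Delta_2^{b'M_j/(d-p)}.\tag{B.2}$$
Identify homogeneous polynomials with symmetric tensors. Multiplication is then the orthogonal projection $\mathsf P$ from $(\mathbb R^p)^{\otimes b}\otimes(\mathrm{Sym}^2)^{\otimes b'}$ onto $\mathrm{Sym}^j$. Put
$$V_1=\sum_i\ell_i\ell_i^\top,\qquad V_2=\sum_lQ_lQ_l^\top,\qquad V=V_1^{\otimes b}\otimes V_2^{\otimes b'}.$$
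The sum of the outer products of all the products of forms is $\mathsf PV\mathsf P$. Jensen's inequality, in an eigenbasis of this operator on $\mathrm{Sym}^j$, gives
$$\log\det(\mathsf PV\mathsf P|_{\mathrm{Sym}^j})\ge\mathrm{tr}(\mathsf P\log V).$$

The partial trace of $\mathsf P$ onto any one factor commutes with the unitary group, which acts irreducibly on the complexification of that factor. By Schur's lemma it is a scalar, equal to $M_j/p$ on a linear factor and $M_j/(d-p)$ on a quadratic factor. Therefore
$$\mathrm{tr}(\mathsf P\log V)=\frac{bM_j}p\log\det V_1+\frac{b'M_j}{d-p}\log\det V_2 .$$
The Cauchy–Binet formula now gives (B.2).

Use (B.2) first with $b=j$, and then with $b\in\{0,1\}$. Since $\sum_{j\le N}jM_j=pS_N$ and $\Delta_1\gtrsim\tau$, we obtain
$$\mathrm{vol}(\mathcal K)\gtrsim\Delta_1^{S_N},\qquad\mathrm{vol}(\mathcal K)\gtrsim\tau^K\Delta_2^{S_N/(p+1)}.\tag{B.3}$$

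If $\Delta_1\ge\tau^{1/\{2(p+2)\}}$, the first bound proves (B.1) for small $c_p$. Assume the contrary from now on. Rotate coordinates so that the singular values $\rho_1\le\dots\le\rho_p\lesssim1$ of $\partial_z\mu$ belong to the coordinate axes. Then
$$\rho_1\le\tau^{c_1},\qquad c_1=\frac1{2p(p+2)}.$$
Put $\hat t_i=\rho_it_i$. The monomials $\hat t^{\,a}$ with $|a|=j$ lie in $C\mathcal K_j$, and their determinant is $\Delta_1^{jM_j/p}$.

*Step 3: a second point.* Consider the set on which $|\mu_1|$ and the first row of $\Sigma$ are at most $\rho^2$. Its intersection with $E$ is covered by boundedly many translates of $\mathrm{diag}(\rho,1,\dots,1)\mathbb B$. By (3.2), for a small constant $\rho$ it cannot contain all the regular points. So there is a regular point $\varphi'$ with
$$|\mu_1'|+\sum_l|\Sigma'_{1l}|\gtrsim1.\tag{B.4}$$

Invert the chart locally at $\varphi'$. By the chain rule, a derivative of order $b$ with respect to $\varphi$ involves at most $2b$ inverse powers of the Jacobian. Differentiating in $\mu$ gives, after truncation at degree $N$,
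$$t^ae_{\varphi'}\in C\tau^{-2|a|}\mathcal K,\qquad|a|\le N.\tag{B.5}$$

Let $e^{(i)}$ be the part of $e_{\varphi'}$ of degree $i$. We claim that, for $2\le i\le N$, one of $e^{(i)}$ and $e^{(i-1)}$ contains a monomial with degree at least $(i-1)/2$ in $t_1$ and with coefficient of modulus $\gtrsim1$. By compactness and (B.4), it is enough to find a nonzero coefficient.

- If $(\mu_1',\Sigma'_{11})\ne0$, fact (F) provides a pure power of $t_1$.
- Otherwise take the even index $2b\in\{i-1,i\}$. The coefficient of $t_1^b$ in $e^{(2b)}$ is $(\sum_{l>1}\Sigma'_{1l}t_l)^b/b!$, which is nonzero.

*Step 4: a gain in the top degrees.* Let $m=\lfloor c_1N/30\rfloor$, and fix $j$ with $N-m<j\le N$. Apply the claim with $i=j-m$. We obtain $m'\in\{m,m+1\}$ such that $e^{(j-m')}$, expressed in the variables $\hat t$, has coefficient norm $\gtrsim\rho_1^{-N/3}$.

Let $\mathcal E=\sum_it_i\partial_{t_i}$ be the Euler operator. For $|a|=m'$, consider
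$$Y_a=\prod_{i=j+1}^N(\mathcal E-i)\,(\hat t^{\,a}e_{\varphi'}),$$
truncated at degree $N$. The operator removes the degrees $j+1,\dots,N$. So $Y_a$ has degree at most $j$, and its degree $j$ part is $\pm(N-j)!\,\hat t^{\,a}e^{(j-m')}$.

Each application of $\mathcal E$ raises the degree of the polynomial multiplying $e_{\varphi'}$ by at most two. Thus $Y_a$ is the truncation of $e_{\varphi'}$ times a polynomial with bounded coefficients and degree at most $3m$. By (B.5),
$$\tau^{6m}\,\hat t^{\,a}e^{(j-m')}\in C\mathcal K_j,\qquad|a|=m'.$$

For polynomials of bounded degree, the norm of a product is comparable to the product of the norms. In the basis of monomials in $\hat t$, these $M_{m'}$ vectors therefore form a matrix whose smallest singular value is
$$\gtrsim\tau^{6m}\rho_1^{-N/3}\ge\tau^{-c_1N/8}.$$
Choose a largest maximal minor of this matrix, and complete the vectors to a basis with monomials in $\hat t$. This gives
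$$\mathrm{vol}(\mathcal K_j)\gtrsim\Delta_1^{jM_j/p}\,\tau^{-c_1NM_m/8}.$$

There are $m$ such degrees $j$. The first bound in (B.3) thus improves to
$$\mathrm{vol}(\mathcal K)\gtrsim\Delta_1^{S_N}\tau^{-c_1NmM_m/8}.$$
Take the geometric mean of this bound and the second bound in (B.3), with weights $1/(p+2)$ and $(p+1)/(p+2)$. We find
$$\mathrm{vol}(\mathcal K)\gtrsim(\Delta_1\Delta_2)^{S_N/(p+2)}\,\tau^{K-c_1NmM_m/\{8(p+2)\}}.$$
Here $NmM_m$ has exact order $N^{p+1}$ and $K=O(N^p)$, with constants depending only on $p$. Since $\Delta_1\Delta_2\gtrsim\tau$, this proves (B.1) for small $c_p$ and large $N$.

*Step 5: typical tuples.* Draw $K+1$ independent uniform points from $E$. Almost surely, any $K$ of their images under $\Phi$ are linearly independent. Omit the point that leaves the largest determinant. By Cramer's rule, its image is a combination of the other images with coefficients in $[-1,1]$.

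Let $\mathcal Q=\sum_{j\le K}[-1,1]\Phi(\varphi_j)$. By symmetry, $\Phi(\varphi_{K+1})\in\mathcal Q$ with probability at least $1/(K+1)$. Hence, with probability at least $1/(2K+2)$ over the first $K$ points, the set
$$E'=\{\varphi\in E:\Phi(\varphi)\in\mathcal Q\}$$
has measure at least $\tau/(2K+2)$. This set has bounded complexity and satisfies (3.2) with a larger constant. Applying (B.1) to $E'$ gives
$$2^K|\det(\Phi(\varphi_1),\dots,\Phi(\varphi_K))|=\mathrm{vol}(\mathcal Q)\gtrsim\tau^\kappa,$$
which proves the theorem. ∎
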